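\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title[Multilinear extrapolation in Banach function spaces]{Multilinear extrapolation and sharp bounds for singular integrals in Banach function spaces}
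\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the tuples of Banach function spaces to which estimates with multilinear Muckenhoupt weights can be extrapolated. They are described by two maximal inequalities, and they are exactly the tuples on which one multilinear Riesz transform is bounded. We also find the optimal bound for a Calder\'on--Zygmund operator on a Banach function space in terms of the norms of the maximal operator.
\end{abstract}

\keywords{Rubio de Francia extrapolation, multilinear weights, Banach function spaces, sparse operators, Calder\'on--Zygmund operators, BMO}
\subjclass[2020]{42B20, 42B25, 46E30}

\maketitle

\section{Introduction}

Rubio de Francia \cite{RdF} discovered that an estimate in $L^p(w)$, valid for one exponent and all Muckenhoupt weights, implies estimates in many other spaces. In its modern form \cite{CMP,CMM,Nie23}, his theorem reaches every Banach function space $X$ for which the Hardy--Littlewood maximal operator satisfies
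\begin{equation}\label{eq:linear}
M:X\to X\qquad\text{and}\qquad M:X'\to X'.
\end{equation}
Nieraeth and Rey \cite{NR}, building on \cite{HMS,CPR}, proved that one may also start from a weighted $L^\infty$--$\BMO$ estimate. Conversely, Rutsky \cite{Rut} showed that \eqref{eq:linear} holds as soon as the Riesz transforms are bounded on $X$; see also \cite{Nie24}.

The multilinear counterpart of $M$, introduced in \cite{LOPTT}, is
\[
\M(\vec f\,):=\sup_Q\prod_{j=1}^m\av{f_j}_{1,Q}\ind_Q .
\]
For $\vec p\in[1,\infty]^m$ and $\frac1p=\sum_j\frac1{p_j}$, the associated class $A_{\vec p}$ consists of the tuples of weights $\vec w$ with
\[
[\vec w]_{\vec p}:=\sup_Q\av{w}_{p,Q}\prod_{j=1}^m\av{w_j^{-1}}_{p_j',Q}<\infty,\qquad w:=w_1\cdots w_m .
\]
Extrapolation for these classes was obtained a decade later by Li, Martell, and Ombrosi \cite{LMO}, with endpoint cases in \cite{LMMOV,Nie19}. The targets of these theorems are weighted Lebesgue spaces. For general spaces, the multilinear extrapolation theorems that we know of (see \cite{Nie23}) impose a linear condition such as \eqref{eq:linear} on each factor. For weighted Lebesgue spaces this means $w_j^{p_j}\in A_{p_j}$ for every $j$, which excludes the very weights for which $A_{\vec p}$ was introduced. The difficulty is that the Rubio de Francia algorithm sums the iterates of a sublinear operator, and $\M$ cannot be iterated.

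This article has two aims. The first is to prove the multilinear version of the whole linear theory described above. For Banach function spaces $X_1,\dots,X_m$, define $X$ and $Y$ by
\begin{equation}\label{eq:XY}
\|h\|_X:=\inf\Big\{\prod_{j=1}^m\|f_j\|_{X_j}:|h|\le\prod_{j=1}^m|f_j|\Big\},\qquad \|g\|_Y:=\big\||g|^m\big\|_X^{1/m}.
\end{equation}
The space $Y$ is a Banach function space, while $X$ may be only quasi-Banach. Consider also the $m$-linear Riesz transform
\[
R(\vec f\,)(x):=\operatorname{p.v.}\int_{(\R^d)^m}\frac{(x-y_1)\cdot(1,0,\dots,0)}{\big(\sum_j|x-y_j|^2\big)^{(md+1)/2}}\prod_{j=1}^mf_j(y_j)\dd y .
\]

\begin{TheoremLetter}\label{thm:A}
For arbitrary Banach function spaces $X_1,\dots,X_m$ over $\R^d$, the following are equivalent.
\begin{enumerate}[(i)]
\item\label{A1} The operators $\M:X_1\times\dots\times X_m\to X$ and $M:Y'\to Y'$ are bounded.
\item\label{A2} For every $\vec p\in[1,\infty]^m$ and every increasing function $\phi$ there is a constant $C$ with the following property. If a measurable function $h$ and $f_j\in X_j$ satisfy
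\begin{equation}\label{eq:hyp}
\|hw\|_{L^p}\le\phi([\vec w]_{\vec p})\prod_{j=1}^m\|f_jw_j\|_{L^{p_j}}\qquad\text{for all }\vec w\in A_{\vec p},
\end{equation}
then $\|h\|_X\le C\prod_j\|f_j\|_{X_j}$.
\item\label{A3} Every $m$-linear Calder\'on--Zygmund operator is bounded $X_1\times\dots\times X_m\to X$.
\item\label{A4} The operator $R$ is bounded $X_1\times\dots\times X_m\to X$.
\end{enumerate}
\end{TheoremLetter}

For $m=1$, condition \ref{A1} is \eqref{eq:linear}. The implication \ref{A1}$\Rightarrow$\ref{A3} also follows directly from sparse domination; the new implications are \ref{A1}$\Rightarrow$\ref{A2} and \ref{A4}$\Rightarrow$\ref{A1} for $m\ge2$. Section~\ref{sec:extrap} contains quantitative versions of the first one. They include limited ranges of exponents (Theorem~\ref{thm:general}) and the weighted $\BMO$ endpoint (Theorem~\ref{thm:bmo}).

Both implications come from a new form of the Rubio de Francia algorithm, Theorem~\ref{thm:algorithm}. We apply a maximal operator, split the result into factors by Lozanovski\u\i's theorem, and repeat. We then take \emph{geometric means} of the iterates instead of their sum. The discrepancy between consecutive iterates telescopes and disappears in the limit. In the linear theory a comparable role is played by the Fan--Kakutani fixed point theorem in Rutsky's work, and by the factorization theory of \cite{KLW}. The use of Grothendieck's theorem in \ref{A4}$\Rightarrow$\ref{A1} follows \cite{Rut}.

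Our second aim is to determine how the norm of a singular integral depends on the constants in \eqref{eq:linear}. The best general bound that we know of is $\|M\|_{X\to X}\|M\|_{X'\to X'}$; see \cite[Lemma 3.4]{LoNi24}. It turns out that the smaller factor can be replaced by its logarithm, and by nothing smaller.

\begin{TheoremLetter}\label{thm:B}
Let $T$ be a Calder\'on--Zygmund operator with a Dini kernel, and let $X$ be a Banach function space with $\|M\|_{X\to X}\le a$ and $\|M\|_{X'\to X'}\le b$. Then
\[
\|T\|_{X\to X}\lesssim_{T,d}\max\{a,b\}\log\big(e+\min\{a,b\}\big).
\]
Conversely, for all $a,b\ge1$ there is a weighted Lebesgue space $X$ over $\R$ with $\|M\|_{X\to X}\lesssim a$ and $\|M\|_{X'\to X'}\lesssim b$ on which the Hilbert transform has norm $\gtrsim\max\{a,b\}\log(e+\min\{a,b\})$.
\end{TheoremLetter}

We prove this in Section~\ref{sec:czo}, together with a multilinear version of the upper bound. For $X=L^p(w)$, a bound of order $a\log(e+a)+b\log(e+b)$ can be extracted from the weak-type estimates of \cite{LOP} and the testing conditions of \cite{LSU}. Such testing conditions are not available for general $X$. Our upper bound uses parallel stopping cubes, as in \cite{Hyt}. The example is a variant of the construction of Reguera and Thiele \cite{RT}, which also underlies the lower bounds in \cite{RS,LNO}.

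\subsection*{Notation}
A \emph{weight} is a measurable function with values in $(0,\infty)$ almost everywhere. Cubes have sides parallel to the axes. We write $\av f_Q$ for the mean of $f$ over $Q$, and $\av f_{q,Q}:=\av{|f|^q}_Q^{1/q}$, with the usual modification for $q=\infty$. Arrows denote tuples indexed by $1,\dots,m$, and bold letters denote tuples indexed by $0,\dots,m$. Boundedness of a singular integral refers to the estimate for bounded, compactly supported functions in the given spaces. Implicit constants may depend on $d$, $m$, and the tuple $\mathbf r$ introduced below.

\section{Preliminaries}

\subsection{Dyadic analysis}
There are $3^d$ dyadic grids such that every cube $Q$ lies in a cube $P$ from one of them with $|P|\le6^d|Q|$; see \cite{LeNa}. We denote their union by $\D^*$. A family $\Sp$ in a dyadic grid $\D$ is \emph{$\eta$-sparse} if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\Sp$, with $|E_Q|\ge\eta|Q|$.

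Let $\mathcal F\subseteq\D$ be finite and let $a_Q>0$ for $Q\in\mathcal F$. The family $\mathcal P$ of \emph{principal cubes} for $(a_Q)$ is defined recursively. It contains the maximal cubes of $\mathcal F$, and with each $P$ it contains the maximal $Q\in\mathcal F$ such that $Q\subseteq P$ and $a_Q>2a_P$. If $\pi(Q)$ is the smallest principal cube containing $Q$, then
\begin{equation}\label{eq:principal}
a_Q\le2a_{\pi(Q)},\qquad\sum_{P\in\mathcal P}a_P\ind_P\le2\max_{Q\in\mathcal F}a_Q\ind_Q .
\end{equation}

\subsection{Muckenhoupt weights}
Fix $\mathbf r\in(0,\infty)^{m+1}$. We call $\mathbf q$ \emph{admissible} if $r_j\le q_j\le\infty$ for all $j$ and $\sum_{j=0}^m1/q_j=1$, and we then set $1/t_j:=1/r_j-1/q_j$. The class $A_{\mathbf q,\mathbf r}$ consists of the tuples of weights $\mathbf v$ with $v_0\cdots v_m=1$ and
\[
[\mathbf v]_{\mathbf q,\mathbf r}:=\sup_Q\prod_{j=0}^m\av{v_j^{-1}}_{t_j,Q}<\infty .
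\]
This is the symmetric form of the classes in \cite{LMO,Nie19}. Restricting the supremum to $\D^*$ changes it by a bounded factor. We also put
\[
\Pi_Q(\mathbf f):=\prod_{j=0}^m\av{f_j}_{r_j,Q},\qquad M_{\mathbf r}(\mathbf f):=\sup_Q\Pi_Q(\mathbf f)\ind_Q .
\]

We will use the reverse H\"older inequality in the following form; see \cite{HP}. If $\av w_{2,Q}\le C\exp\av{\log w}_Q$ for all cubes $Q$, then there is $\tau=\tau(C,d)>2$ such that $\av w_{\tau,Q}\le2\av w_{2,Q}$ for all $Q$.

\subsection{Weighted BMO spaces}
As in \cite{NR}, we set
\[
\|h\|_{\BMO_w^\infty}:=\sup_Q\av w_{\infty,Q}\av{h-\av h_Q}_{1,Q}=\|(M^\sharp h)w\|_{L^\infty},
\]
where $M^\sharp$ is the Fefferman--Stein sharp maximal operator. Its local version
\[
M_\lambda^\sharp h:=\sup_Q\,\inf\big\{t>0:|\{x\in Q:|h(x)-c|>t\}|\le\lambda|Q|\text{ for some }c\big\}\ind_Q
\]
satisfies $M_\lambda^\sharp h\le\lambda^{-1}M^\sharp h$. Lerner \cite[Theorem 1]{Ler04} proved that there is $\lambda=\lambda(d)$ such that
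\begin{equation}\label{eq:lerner}
\int|hg|\lesssim\int(M^\sharp_\lambda h)\,Mg
\end{equation}
for all locally integrable $g$ and all $h$ with $|\{|h|>t\}|<\infty$ for every $t>0$.

\subsection{Banach function spaces}
Our conventions are those of \cite{NR}. A Banach function space $Z$ has a lattice norm with the Fatou property, and it contains a weight. Its K\"othe dual $Z'$ is again such a space, and $Z''=Z$ isometrically. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:holder}
\Big\|\prod_k|f_k|^{\theta_k}\Big\|_Z\le\prod_k\|f_k\|_Z^{\theta_k}
\end{equation}
for every finitely supported probability vector $\theta$. The same holds in $L^t$ for $0<t\le\infty$.

We say that a tuple $\mathbf Z$ of Banach function spaces \emph{factorizes $L^1$} if
\begin{itemize}
\item $\|f_0\cdots f_m\|_{L^1}\le\prod_j\|f_j\|_{Z_j}$ for all $f_j\in Z_j$;
\item every $V\ge0$ with $\|V\|_{L^1}\le\frac12$ satisfies $V\le g_0\cdots g_m$ for some $g_j\ge0$ with $\|g_j\|_{Z_j}\le1$.
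\end{itemize}
Lozanovski\u\i's theorem says that $(Z',Z)$ factorizes $L^1$ for every $Z$. The space $Y$ in \eqref{eq:XY} is a Calder\'on product, and hence a Banach function space. For both facts see \cite{Loz,Schep}. It follows that
\begin{equation}\label{eq:rescaled}
Z_0:=Y',\qquad\|g\|_{Z_j}:=\big\||g|^m\big\|_{X_j}^{1/m}\quad(1\le j\le m)
\end{equation}
factorizes $L^1$. We always use this tuple with $\mathbf r=(1,m,\dots,m)$. If $X$ itself is a Banach function space, then $(X',X_1,\dots,X_m)$ also factorizes $L^1$.

\section{Multilinear Rubio de Francia extrapolation}\label{sec:extrap}

Let $\B$ be a countable collection of sets of finite positive measure that covers $\R^d$. For a tuple of weights $\mathbf u$, define
\[
G_j^{\B}(\mathbf u):=u_j^{r_j}\sup_{Q\in\B}\frac{\Pi_Q(\mathbf u)}{\av{u_j^{r_j}}_Q}\ind_Q .
\]
Let $K_j^{\B}$ be the least constant with $\|G_j^{\B}(\mathbf u)\|_{L^1}\le K_j^{\B}\prod_i\|u_i\|_{Z_i}$ for all weights $u_i\in Z_i$. We set $K_j^{\B}=\infty$ if $\Pi_Q(\mathbf u)=\infty$ for some such $\mathbf u$ and some $Q\in\B$. When $r_j=1$, the function $G_j^{\B}(\mathbf u)$ is simply $u_j$ times the maximal function of the other $m$ weights. We abbreviate $K_j:=K_j^{\D^*}$.

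\begin{theorem}\label{thm:general}
Let $\mathbf Z$ factorize $L^1$, and suppose that $M_{\mathbf r}:Z_0\times\dots\times Z_m\to L^1$ is bounded with norm $K$. Then $K_j\lesssim K$ for all $j$. Let $\mathbf q$ be admissible, let $\phi$ be increasing, and suppose that $h$ and $f_j\in Z_j$, $1\le j\le m$, satisfy
\[
\|hv_0^{-1}\|_{L^{q_0'}}\le\phi([\mathbf v]_{\mathbf q,\mathbf r})\prod_{j=1}^m\|f_jv_j\|_{L^{q_j}}\qquad\text{for all }\mathbf v\in A_{\mathbf q,\mathbf r}.
\]
Then, with $C=C(d,m,\mathbf r)$,
\[
\|h\|_{Z_0'}\le3^{m+1}\phi\Big(C\prod_{j=0}^mK_j^{1/q_j}\Big)\prod_{j=1}^m\|f_j\|_{Z_j}.
\]
\end{theorem}

We begin with a lemma that produces a limit of geometric means which is unchanged by a shift of the sequence.

\begin{lemma}\label{lem:limit}
For finitely many indices $j$, let $Z_j$ be a Banach function space, let $e_j\in Z_j$ be a weight, and let $(u_j^k)_{k\ge1}$ be a bounded sequence in $Z_j$ with $u_j^k\ge e_j$. Then there are finitely supported probability vectors $\theta^n$, with $\theta^n_k=0$ for $k<n$, and weights $u_j\ge e_j$ such that, for every $j$,
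\[
\lim_{n\to\infty}\prod_k(u_j^k)^{\theta_k^n}=\lim_{n\to\infty}\prod_k(u_j^{k+1})^{\theta_k^n}=u_j\quad\text{a.e.}
\]
Moreover, $\|u_j\|_{Z_j}\le\sup_k\|u_j^k\|_{Z_j}$.
\end{lemma}

\begin{proof}
Choose weights $g_j\in Z_j'$ of norm one, and let $\mathrm d\nu:=\min_j(e_jg_j)\dd x$. Put $\ell_j^k:=\log(u_j^k/e_j)\ge0$. Since $(\log t)^2\le t$ for $t\ge1$, we have
\[
\int(\ell_j^k)^2\dd\nu\le\int u_j^kg_j\le\|u_j^k\|_{Z_j}.
\]
Thus $\ell^k:=(\ell_j^k)_j$ is a bounded sequence in the Hilbert space $\bigoplus_jL^2(\nu)$. The means $\frac1N\sum_{N\le k<2N}\ell^k$ have a weakly convergent subsequence. By Mazur's lemma, there are convex combinations $\sum_k\theta_k^n\ell^k$ of the means with $N\ge n$ that converge in norm to some $\ell=(\ell_j)_j$.

The difference $\sum_k\theta_k^n(\ell^{k+1}-\ell^k)$ is a convex combination of vectors $(\ell^{2N}-\ell^N)/N$ with $N\ge n$. It therefore tends to zero in norm. Pass to a subsequence along which both limits hold almost everywhere, and set $u_j:=e_j\exp\ell_j$. The norm estimate follows from \eqref{eq:holder} and the Fatou property.
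\end{proof}

Call a set $\mathcal C$ of tuples of weights $(\mathbf u,V)$ \emph{stable} if it is closed under three operations: coordinatewise weighted geometric means of finitely many elements, almost everywhere convergence to a tuple of weights, and replacement of $V$ by a larger weight. By H\"older's inequality and Fatou's lemma, any family of inequalities of the form
\begin{equation}\label{eq:stable}
\prod_{i=0}^m\av{u_i^{\alpha_i}V^{-\beta_i}}_{s_i,Q_i}\le C,\qquad\alpha_i\in\R,\quad\beta_i\ge0,\quad0<s_i\le\infty,
\end{equation}
defines a stable set.

\begin{theorem}[The algorithm]\label{thm:algorithm}
Let $\mathbf Z$ factorize $L^1$ and let $\mathcal C$ be stable. Suppose that for every tuple of weights $\mathbf u$ with $\|u_j\|_{Z_j}\le3$ there is a weight $V$ with $\|V\|_{L^1}\le\frac12$ and $(\mathbf u,V)\in\mathcal C$. Then, whenever $\|f_j\|_{Z_j}\le1$ for $0\le j\le m$, there are weights $u_j\ge|f_j|$ with $\|u_j\|_{Z_j}\le3$ and
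\[
(\mathbf u,\,u_0\cdots u_m)\in\mathcal C .
\]
\end{theorem}

\begin{proof}
Choose weights $e_j\ge|f_j|$ with $\|e_j\|_{Z_j}\le2$, and put $u_j^1:=e_j$. Given $\mathbf u^k$ with $\|u_j^k\|_{Z_j}\le3$, choose $V^k$ as in the hypothesis. Then choose $g_j^k\ge0$ with $\|g_j^k\|_{Z_j}\le1$ and $V^k\le\prod_jg_j^k$, and define
\[
u_j^{k+1}:=e_j+g_j^k .
\]
We have $\|u_j^{k+1}\|_{Z_j}\le3$ and $\prod_ju_j^{k+1}\ge V^k$. Hence $(\mathbf u^k,\prod_ju_j^{k+1})\in\mathcal C$ for every $k$.

Let $\theta^n$ and $u_j$ be given by Lemma~\ref{lem:limit}. The geometric means of these tuples with exponents $\theta^n$ belong to $\mathcal C$, and they converge almost everywhere to $(\mathbf u,\prod_ju_j)$.
\end{proof}

From now on, $c_m:=2(m+1)3^{m+1}$.

\begin{proposition}\label{prop:weights}
Let $\mathbf Z$ factorize $L^1$, suppose that all $K_j^{\B}$ are finite, and let $\|f_j\|_{Z_j}\le1$ for $0\le j\le m$. Then there are weights $u_j\ge|f_j|$ such that $U:=u_0\cdots u_m$ satisfies $\|U\|_{L^1}\le3^{m+1}$ and
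\begin{equation}\label{eq:weights}
\prod_{j=0}^m\av{u_jU^{-1/q_j}}_{t_j,Q}\le c_m\prod_{j=0}^m(K_j^{\B})^{1/q_j}
\end{equation}
for all $Q\in\B$ and all admissible $\mathbf q$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of $(\mathbf u,V)$ that satisfy all the inequalities \eqref{eq:weights} with $V$ in place of $U$. It is stable by \eqref{eq:stable}. Given weights with $\|u_j\|_{Z_j}\le3$, set
\[
V:=\frac1{c_m}\sum_{j=0}^m\frac{G_j^{\B}(\mathbf u)}{K_j^{\B}},
\]
so that $\|V\|_{L^1}\le\frac12$. Write $\Pi_Q=\Pi_Q(\mathbf u)$. On $Q\in\B$ we have, for each $j$,
\[
V^{-1}\le\frac{c_mK_j^{\B}}{\Pi_Q}\av{u_j}_{r_j,Q}^{r_j}\,u_j^{-r_j}.
\]
Since $1-r_j/q_j=r_j/t_j$ and $\av{u_j^{r_j/t_j}}_{t_j,Q}=\av{u_j}_{r_j,Q}^{r_j/t_j}$, this gives
\[
\av{u_jV^{-1/q_j}}_{t_j,Q}\le\Big(\frac{c_mK_j^{\B}}{\Pi_Q}\Big)^{1/q_j}\av{u_j}_{r_j,Q}.
\]
When we multiply over $j$, the factors $\Pi_Q$ cancel because $\sum_j1/q_j=1$. Thus $(\mathbf u,V)\in\mathcal C$, and Theorem~\ref{thm:algorithm} applies.
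\end{proof}

It remains to compare $G_j$ with the maximal operator. If $r_j>1$, then $G_j$ contains a negative power of an average, so this needs an argument.

\begin{lemma}\label{lem:G}
Let $\D$ be a dyadic grid and let $\mathbf u$ be a tuple of weights with $M_{\mathbf r}(\mathbf u)\in L^1$. Then $\|G_j^{\D}(\mathbf u)\|_{L^1}\lesssim\|M_{\mathbf r}(\mathbf u)\|_{L^1}$ for every $j$.
\end{lemma}

\begin{proof}
All the numbers $\Pi_Q=\Pi_Q(\mathbf u)$ are finite. By monotone convergence, we may restrict the supremum in $G_j^{\D}$ to a finite family $\mathcal F\subseteq\D$. Put $v:=u_j^{r_j}$ and let $\mathcal P$ be the principal cubes for $(\Pi_Q)$. By \eqref{eq:principal}, it suffices to prove that for each $P\in\mathcal P$
\begin{equation}\label{eq:local}
\int v\max_{\pi(Q)=P}\frac{\Pi_Q}{\av v_Q}\ind_Q\lesssim\Pi_P|P| .
\end{equation}
The cubes with $\av v_Q>\frac12\av v_P$ contribute at most $4\Pi_P|P|$. For $k\ge1$, let $\mathcal F_k$ consist of the cubes with $\pi(Q)=P$ and
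\[
2^{-k-1}\av v_P<\av v_Q\le2^{-k}\av v_P .
\]
Let $\Omega_{k,\lambda}$ be the union of the $Q\in\mathcal F_k$ with $\Pi_Q>\lambda$. Summing over its maximal cubes gives $\int_{\Omega_{k,\lambda}}v\le2^{-k}\av v_P|\Omega_{k,\lambda}|$. Hence $\mathcal F_k$ contributes to \eqref{eq:local} at most
\begin{equation}\label{eq:layer}
\frac{2^{k+1}}{\av v_P}\int_0^{2\Pi_P}\!\!\int_{\Omega_{k,\lambda}}v\dd x\dd\lambda\le2\int_0^{2\Pi_P}|\Omega_{k,\lambda}|\dd\lambda .
\end{equation}

Put $a_Q:=\prod_{i\ne j}\av{u_i}_{r_i,Q}$, and fix $\theta\in(0,1)$ with $\theta\sum_i1/r_i\le1$. By H\"older's inequality, pairwise disjoint cubes $Q\subseteq P$ satisfy $\sum_Qa_Q^\theta|Q|\le a_P^\theta|P|$. The maximal cubes of $\Omega_{k,\lambda}$ satisfy $a_Q>2^{k/r_j}(\lambda/\Pi_P)a_P$. Therefore
\[
|\Omega_{k,\lambda}|\le2^{-k\theta/r_j}(\Pi_P/\lambda)^\theta|P| .
\]
So \eqref{eq:layer} is $\lesssim2^{-k\theta/r_j}\Pi_P|P|$, and summing over $k$ proves \eqref{eq:local}.
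\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:G}, applied to the $3^d$ grids, gives $K_j\lesssim K$. By homogeneity, we may assume that $\|f_j\|_{Z_j}\le1$ for $j\ge1$. Let $\|f_0\|_{Z_0}\le1$, apply Proposition~\ref{prop:weights} with $\B=\D^*$, and set $v_j:=U^{1/q_j}/u_j$. Then
\[
v_0\cdots v_m=1,\qquad[\mathbf v]_{\mathbf q,\mathbf r}\le C\prod_jK_j^{1/q_j},\qquad\|f_jv_j\|_{L^{q_j}}\le\|U\|_{L^1}^{1/q_j}.
\]
Hence
\[
\int|hf_0|\le\|hv_0^{-1}\|_{L^{q_0'}}\|f_0v_0\|_{L^{q_0}}\le\phi\Big(C\prod_jK_j^{1/q_j}\Big)\|U\|_{L^1}.
\]
Taking the supremum over $f_0$ finishes the proof.
\end{proof}

We now return to the setting of Theorem~\ref{thm:A}, and write $\|\M\|$ for the norm of $\M:X_1\times\dots\times X_m\to X$.

\begin{theorem}\label{thm:bmo}
Suppose that condition \ref{A1} of Theorem~\ref{thm:A} holds, and let $f_j\in X_j$. There is $C=C(d,m)$ with the following properties.
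\begin{enumerate}[(a)]
\item If \eqref{eq:hyp} holds for some $\vec p\in[1,\infty]^m$, then
\[
\|h\|_X\lesssim\phi\big(C\|\M\|\,\|M\|_{Y'\to Y'}^{1/p}\big)\prod_{j=1}^m\|f_j\|_{X_j}.
\]
\item Let $h$ be locally integrable with $|\{|h|>t\}|<\infty$ for all $t>0$, and let $\vec p=(\infty,\dots,\infty)$. If
\[
\|h\|_{\BMO_w^\infty}\le\phi([\vec w]_{\vec p})\prod_{j=1}^m\|f_jw_j\|_{L^\infty}\qquad\text{for all }\vec w\in A_{\vec p},
\]
then
\[
\|h\|_X\lesssim\|M\|_{Y'\to Y'}^m\,\phi(C\|\M\|)\prod_{j=1}^m\|f_j\|_{X_j}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use the tuple \eqref{eq:rescaled}. Since
\[
M_{\mathbf r}(g,|f_1|^{1/m},\dots,|f_m|^{1/m})\le(Mg)\,\M(\vec f\,)^{1/m},
\]
we have $K_j\lesssim K\le\|M\|_{Y'\to Y'}\|\M\|^{1/m}$. Since $r_0=1$, we also have $K_0\le\|\M\|^{1/m}$.

The exponents $q_0:=(mp)'$ and $q_j:=mp_j$ are admissible, with $t_0=mp$ and $t_j=mp_j'$. For $\mathbf v\in A_{\mathbf q,\mathbf r}$, the weights $w_j:=v_j^m$ satisfy $w=v_0^{-m}$ and $[\vec w]_{\vec p}=[\mathbf v]_{\mathbf q,\mathbf r}^m$. Thus the $m$-th root of \eqref{eq:hyp} is the hypothesis of Theorem~\ref{thm:general} for $|h|^{1/m}$ and $|f_j|^{1/m}$, with the function $t\mapsto\phi(t^m)^{1/m}$. As $Z_0'=Y$ and $\sum_{j\ge1}1/q_j=1/(mp)$, this proves (a).

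For (b), part (a) applied to $M^\sharp h$ gives $\|M^\sharp h\|_X\lesssim\phi(C\|\M\|)\prod_j\|f_j\|_{X_j}$. The inequality $\big||h|^{1/m}-|c|^{1/m}\big|\le|h-c|^{1/m}$ shows that $M_\lambda^\sharp(|h|^{1/m})\le(\lambda^{-1}M^\sharp h)^{1/m}$. So for $\|g\|_{Y'}\le1$, \eqref{eq:lerner} yields
\[
\int|h|^{1/m}|g|\lesssim\int(M^\sharp h)^{1/m}Mg\le\|M\|_{Y'\to Y'}\|M^\sharp h\|_X^{1/m}.
\]
Take the supremum over $g$.
\end{proof}

\begin{remark}
For $m=1$, part (b) is the extrapolation theorem of \cite{NR}, up to the value of $C$. For Lebesgue spaces, our constants do not reproduce the sharp powers of the weight characteristic found in \cite{Nie19}.
\end{remark}

\begin{remark}
If $|g|^m\le\prod_j|f_j|$, then $Mg\le\M(\vec f\,)^{1/m}$. So the boundedness of $\M$ implies that of $M$ on $Y$. Lerner \cite{Ler26} recently proved that if $M$ is bounded on a Banach function space that is $s$-concave for some $1<s<\infty$, then it is bounded on the K\"othe dual. Hence, when $Y$ has finite concavity, \ref{A1} reduces to the boundedness of $\M$ alone. This applies to weighted variable Lebesgue spaces with bounded exponents. For these, under log-H\"older conditions, \cite{CG} characterizes the boundedness of the bilinear $\M$ by a Muckenhoupt condition.
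\end{remark}

\begin{remark}\label{rem:general}
Proposition~\ref{prop:weights} holds for any $\B$. Thus Theorem~\ref{thm:general} remains true for the weight classes defined by $\B$, for example by rectangles with rational vertices, provided that the constants $K_j^{\B}$ are finite.

The spaces $Z_j$ may also be taken over $\R^d\times\Omega$, with $\Omega$ a $\sigma$-finite measure space and all averages in the first variable. By Fubini's theorem, requiring \eqref{eq:weights} for almost every $\omega\in\Omega$ still defines a stable set. One then applies Lemma~\ref{lem:G} and the weighted hypothesis for fixed $\omega$, and integrates. This gives lattice-valued bounds from scalar weighted bounds alone; for operators with sparse domination, compare \cite{LoNi22}.
\end{remark}

\section{Singular integrals on Banach function spaces}\label{sec:czo}

\subsection{Sparse operators}
In this subsection $\mathbf r=(1,\dots,1)$. Let $\mathbf Z$ factorize $L^1$, and let $\kappa_j$ be the least constant in
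\[
\int|f_j|\,\M\big((f_i)_{i\ne j}\big)\le\kappa_j\prod_{i=0}^m\|f_i\|_{Z_i}.
\]
Let $\kappa^*\ge\kappa^{**}$ be the two largest entries of the list $\kappa_0,\dots,\kappa_m$. For $\mathbf Z=(X',X)$, this list consists of $\|M\|_{X\to X}$ and $\|M\|_{X'\to X'}$.

\begin{theorem}\label{thm:sparse}
If $\kappa^*<\infty$ and $\Sp\subseteq\D$ is $\eta$-sparse, then
\[
\sum_{Q\in\Sp}|Q|\prod_{j=0}^m\av{f_j}_{1,Q}\lesssim\eta^{-1}\kappa^*\log(e+\kappa^{**})\prod_{j=0}^m\|f_j\|_{Z_j}.
\]
\end{theorem}

\begin{proof}
We may assume that $\Sp$ is finite and that $\|f_j\|_{Z_j}\le1$. Let $u_j\ge|f_j|$ be given by Proposition~\ref{prop:weights} with $\B=\D$. Put
\[
\Pi_Q:=\Pi_Q(\mathbf u),\qquad a_{j,Q}:=\prod_{i\ne j}\av{u_i}_Q,\qquad\lambda_j:=c_m\kappa_j .
\]
The case of \eqref{eq:weights} with $q_j=1$ and $q_i=\infty$ for $i\ne j$ says that
\begin{equation}\label{eq:A1}
a_{j,P}\le\lambda_j\prod_{i\ne j}u_i\quad\text{a.e.\ on }P,\qquad P\in\D .
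\end{equation}
Take the $L^{1/m}$ average over a subcube and use H\"older's inequality to obtain
\begin{equation}\label{eq:nested}
a_{j,P}\le\lambda_ja_{j,Q}\qquad\text{for }Q\subseteq P .
\end{equation}
In particular, $\lambda_j\ge1$.

Let $\mathcal P_j\subseteq\Sp$ be the principal cubes for $(a_{j,Q})_{Q\in\Sp}$. By \eqref{eq:principal} and \eqref{eq:A1},
\begin{equation}\label{eq:packing}
\sum_{P\in\mathcal P_j}\Pi_P|P|=\int u_j\sum_{P\in\mathcal P_j}a_{j,P}\ind_P\le2\lambda_j\int U\lesssim\lambda_j .
\end{equation}
For $P\in\bigcup_i\mathcal P_i$, let $\Sp(P)$ consist of the $Q\in\Sp$ for which $P$ is the smallest cube of $\bigcup_i\mathcal P_i$ containing $Q$.

Fix $P\in\mathcal P_j$ and let $\Lambda_j:=\max_{i\ne j}\lambda_i$. If $Q\in\Sp(P)$, then $a_{j,Q}\le2a_{j,P}$. For $i\ne j$, the smallest cube of $\mathcal P_i$ containing $Q$ also contains $P$, so \eqref{eq:principal} and \eqref{eq:nested} give $a_{i,Q}\le2\lambda_ia_{i,P}$. Since $\prod_{i=0}^ma_{i,Q}=\Pi_Q^m$, we conclude that
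\begin{equation}\label{eq:range}
\Pi_Q\le4\Lambda_j\Pi_P\qquad\text{for }Q\in\Sp(P).
\end{equation}

By sparseness, the cubes $Q\in\Sp(P)$ with $\Pi_Q\le\Pi_P$ satisfy $\sum_Q\Pi_Q|Q|\le\eta^{-1}\Pi_P|P|$. For $k\ge0$, consider the cubes $Q\in\Sp(P)$ with $2^k\Pi_P<\Pi_Q\le2^{k+1}\Pi_P$, and let $J$ range over the maximal ones. Then
\[
\sum_Q\Pi_Q|Q|\le2\eta^{-1}\sum_J\Pi_J|J|=2\eta^{-1}\sum_Ja_{j,J}\int_Ju_j\le4\eta^{-1}\Pi_P|P| .
\]
By \eqref{eq:range}, at most $3+\log_2\Lambda_j$ values of $k$ occur. Summing over $P$ with \eqref{eq:packing}, we get
\[
\sum_{Q\in\Sp}\Pi_Q|Q|\lesssim\eta^{-1}\sum_{j=0}^m\kappa_j\log\big(e+\max_{i\ne j}\kappa_i\big).
\]
Each term is at most $\kappa^*\log(e+\kappa^{**})$, because $t\mapsto t^{-1}\log(e+t)$ is decreasing.
\end{proof}

Since $\M$ is dominated by sparse operators, the best constant in Theorem~\ref{thm:sparse} is $\gtrsim\kappa^*$ for $\eta=\frac12$. So the theorem identifies this constant, for every tuple of spaces, up to the logarithm. We show below that the logarithm is needed when $m=1$. We do not know whether it is needed when $m\ge2$.

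\subsection{Calder\'on--Zygmund operators}
Let $T$ be an $m$-linear Calder\'on--Zygmund operator in the sense of \cite{GT}. For bounded, compactly supported $f_j$ there are $3^d$ sparse families $\Sp_\nu$, each in a dyadic grid and with $\eta$ depending only on $d$ and $m$, such that
\[
|T(\vec f\,)|\lesssim_T\sum_{\nu=1}^{3^d}\sum_{Q\in\Sp_\nu}\prod_{j=1}^m\av{f_j}_{1,Q}\ind_Q\quad\text{a.e.}
\]
This is proved in \cite{CR,LeNa}, and in \cite{Lac} for $m=1$ and Dini kernels. If the product space $X$ is a Banach function space, then Theorem~\ref{thm:sparse} for $(X',X_1,\dots,X_m)$ gives
\begin{equation}\label{eq:czo}
\|T\|_{X_1\times\dots\times X_m\to X}\lesssim_T\kappa^*\log(e+\kappa^{**}).
\end{equation}
The case $m=1$ is the upper bound in Theorem~\ref{thm:B}. The lower bound follows from the next proposition, by passing to $X'$ when $a>b$.

\begin{proposition}
For $1\le a\le b$ there is a weighted Lebesgue space $X$ over $\R$ with
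\[
\|M\|_{X\to X}\lesssim a,\qquad\|M\|_{X'\to X'}\lesssim b,\qquad\|H\|_{X\to X}\gtrsim b\log(e+a),
\]
where $H$ is the Hilbert transform and all constants are absolute.
\end{proposition}

\begin{proof}
Let $N_0\ge3$ be a large absolute integer, and set
\[
N:=\max\{N_0,\lceil a\rceil\},\quad p:=2b/a,\quad L:=\lceil pN\rceil,\quad\gamma:=1-1/N,\quad\rho_i:=(3\gamma)^i .
\]

\emph{The weight.} Let $\mathcal I_0:=\{[0,1)\}$. Obtain $\mathcal I_{i+1}$ by splitting the middle third $I^\circ$ of each $I\in\mathcal I_i$ into $N$ equal intervals. The $N^i$ intervals of $\mathcal I_i$ have length $\ell_i=(3N)^{-i}$. Let $E_i$ be their union. For $I\in\mathcal I_i$ with $i<L$, let $I_-$ and $I_+$ be the intervals of length $\ell_{i+1}$ adjacent to $I^\circ$ on the left and on the right. Let $A$ be the union of all the $I_\pm$. Define
\[
v:=\begin{cases}\rho_i&\text{on }(E_i\setminus E_{i+1})\cap A,\quad0\le i<L,\\
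\rho_i/N&\text{on }(E_i\setminus E_{i+1})\setminus A,\quad0\le i<L,\\
\rho_L&\text{on }E_L,\\
1/N&\text{outside }E_0.\end{cases}
\]
For $I\in\mathcal I_i$ and $i\le l\le L$ we have $|I\cap E_l|=3^{i-l}|I|$. Hence
\[
\av v_I\le\rho_i\Big(\frac2N\sum_{l\ge i}\gamma^{l-i}+1\Big)=3\rho_i .
\]
Also $v\le\rho_i$ outside $E_i$. It follows that $\av v_Q\le22\rho_i$ for every interval $Q$ with $|Q|\ge\ell_i/3$, where $0\le i\le L$.

Let $x\notin E_i$ and let $Q\ni x$ be shorter than $\ell_i/3$. Then $Q$ misses $E_{i+1}$, so $v\le\rho_i$ on $Q$. Thus $Mv\le22\rho_i$ outside $E_i$, and trivially $Mv\le\rho_L$ everywhere. Consequently,
\begin{equation}\label{eq:Mv}
Mv\le66v\ \text{ on }A,\qquad Mv\le66Nv\ \text{ on }\R .
\end{equation}

\emph{The space.} Write $\|f\|:=\|f\|_{L^p(v)}$, with dual norm $\|g\|_*:=\|g/v\|_{L^{p'}(v)}$. Put $\omega:=\ind_A+N\ind_{A^c}$ and $\|f\|_X:=\|f\omega\|$, so that $\|g\|_{X'}=\|g/\omega\|_*$.

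Since $p\ge2$, the Fefferman--Stein inequality \cite{FS} gives $\|Mf\|\lesssim\|f\|_{L^p(Mv)}$. By \eqref{eq:Mv},
\[
\|Mf\|_X\le N\|Mf\|\lesssim N\big(\|f\ind_A\|+N^{1/p}\|f\ind_{A^c}\|\big)\lesssim N\|f\|_X .
\]
Let $M_v$ be the maximal operator for the measure $v\dd x$. On the line it has weak type $(1,1)$ with constant $2$, so its norm on $L^{p'}(v)$ is $\lesssim p$. Since $Mg\le(Mv)M_v(g/v)$, \eqref{eq:Mv} gives
\[
\|Mg\|_{X'}\le\|\ind_AMg\|_*+N^{-1}\|Mg\|_*\lesssim p\|g\|_*\le pN\|g\|_{X'}.
\]
As $N\eqsim a$ and $pN\eqsim b$, the two maximal estimates follow.

\emph{The Hilbert transform.} Let $f:=\sum_I(\ind_{I_+}-\ind_{I_-})$ and $g:=3^L\ind_{E_L}$. Then
\[
\|f\|_X^p=\frac2{3N}\sum_{i<L}\gamma^i\le1,\qquad\|g\|_{X'}=N^{-1}\gamma^{-L/p}\lesssim N^{-1}.
\]
Also $\int_Jg=3^l\ell_l$ for $J\in\mathcal I_l$ and $l\le L$. Fix $I\in\mathcal I_i$ with $i<L$, and let $x\in I_+$ and $y\in I_-$. We split the integral
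\[
\pi\big(Hg(x)-Hg(y)\big)=\int\Big(\frac1{x-t}-\frac1{y-t}\Big)g(t)\dd t .
\]
The $N$ intervals that make up $I^\circ$ contribute at least $2\cdot3^{i+1}\sum_{n=1}^N\frac1{n+1}$. The function $g$ vanishes on $I\setminus I^\circ$. Outside $I$, the kernel is $O(\ell_i|t-c_I|^{-2})$, where $c_I$ is the center of $I$. Summing over the other intervals of $\mathcal I_i$, we see that they contribute $O(3^i)$.

Hence $Hg(x)-Hg(y)\ge3^i\log N$ if $N_0$ is large, and so
\[
\Big|\int(Hf)g\Big|=\Big|\int f\,Hg\Big|\ge\sum_{i<L}N^i\ell_{i+1}3^i\log N=\frac{L\log N}{3N}\ge\frac p3\log N .
\]
Therefore $\|H\|_{X\to X}\gtrsim pN\log N\gtrsim b\log(e+a)$.
\end{proof}

\subsection{Necessity of the maximal inequalities}
We will use the following factorization theorem, due to Grothendieck for $q=1$ and to Maurey for $q<1$; see \cite{Mau} and \cite[Section III.H]{Woj}. Let $0<q\le1$, let $B$ be compact, and let $S:C(B)\to L^q(\R^d)$ be bounded and linear. Then there are a probability measure $\mu$ on $B$ and a weight $\nu$ with $\int\nu\le1$ such that
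\begin{equation}\label{eq:GM}
\int|S\varphi|^2\nu^{1-2/q}\dd x\le C_q\|S\|^2\int|\varphi|^2\dd\mu\qquad\text{for all }\varphi\in C(B).
\end{equation}

\begin{theorem}\label{thm:riesz}
If $R$ is bounded $X_1\times\dots\times X_m\to X$, then $\M:X_1\times\dots\times X_m\to X$ and $M:Y'\to Y'$ are bounded.
\end{theorem}

\begin{proof}
We use the tuple \eqref{eq:rescaled}, and we let constants depend on the norm of $R$. For a cube $Q$ of side length $\ell$, let $Q'$ denote either of the cubes $Q\pm(2\ell,0,\dots,0)$. If $x\in Q'$ and $y_1\in Q$, then the kernel of $R$ has constant sign, whatever the values of $y_2,\dots,y_m$. Hence, for bounded, compactly supported $f_j\ge0$ with $f_1$ supported in $Q$,
\begin{equation}\label{eq:nondeg}
|R(\vec f\,)|\gtrsim\prod_{j=1}^m\av{f_j}_Q\quad\text{on }Q' .
\end{equation}

\emph{Step 1: a two-weight condition.} Let $\mathbf u$ be a tuple of weights with $\|u_j\|_{Z_j}\le3$, and write $b_j:=u_j^m$. We claim that there is a weight $V$ with $\|V\|_{L^1}\le\frac12$ such that, for all $Q$ and $Q'$,
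\begin{equation}\label{eq:twoweight}
\av{b_0V^{1/2-m}}_{2,Q'}\,\av{b_1V^{-1/2}}_{2,Q}\prod_{j=2}^m\av{b_j}_{1,Q}\le C_0 ,
\end{equation}
where $C_0$ is independent of $\mathbf u$.

Let $B_k$ be the closed ball of radius $k$ about the origin, and let $b_j^k:=\min\{b_j,k\}\ind_{B_k}$ for $j\ge1$. Since $\|b_0h\|_{L^{1/m}}\le\|u_0\|_{Y'}^m\|h\|_X$, the operators
\[
S_k\varphi:=b_0R(\varphi b_1^k,b_2^k,\dots,b_m^k)
\]
are uniformly bounded $C(B_k)\to L^{1/m}$. Let $\mu_k$ and $\nu_k$ be given by \eqref{eq:GM}, and let $\sigma_k$ be the density of the absolutely continuous part of $\mu_k$. Fix a weight $e_0$ of integral one and set $V_k:=e_0+\sigma_k+\nu_k$.

Let $Q\subseteq B_k$, and let $\varphi\ge0$ be continuous with compact support in the interior of $Q$. By \eqref{eq:nondeg} and \eqref{eq:GM},
\[
\int\varphi b_1^k\le\alpha\|\varphi\|_{L^2(\mu_k)},\qquad\alpha:=C|Q|^{1/2}\Big(\av{b_0V_k^{1/2-m}}_{2,Q'}\prod_{j\ge2}\av{b_j^k}_Q\Big)^{-1}.
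\]
By the Riesz representation theorem, $b_1^k\dd x=\psi\dd\mu_k$ in the interior of $Q$, with $\|\psi\|_{L^2(\mu_k)}\le\alpha$. Thus $b_1^k=\psi\sigma_k$ almost everywhere on $Q$, and $\int_Q(b_1^k)^2V_k^{-1}\le\alpha^2$. This is \eqref{eq:twoweight} with $V_k$ in place of $V$ and with $b_j^k$ in place of $b_j$ for $j\ge1$.

Apply Lemma~\ref{lem:limit} to the sequence $(V_k)$ in $L^1$, and call the limit $V$. Then $\|V\|_{L^1}\le3$. Fix $l$ with $Q\subseteq B_l$. Every $V_k$ with $k\ge l$ satisfies \eqref{eq:twoweight} with the functions $b_j^l$. By H\"older's inequality and Fatou's lemma, so does $V$. Letting $l\to\infty$ and dividing $V$ by $6$ proves the claim.

\emph{Step 2: a one-weight condition.} The inequalities \eqref{eq:twoweight} define a stable set. Let $\|g_j\|_{Z_j}\le1$ for $0\le j\le m$. Theorem~\ref{thm:algorithm} provides weights $u_j\ge|g_j|$ for which \eqref{eq:twoweight} holds with $V=U:=u_0\cdots u_m$, and $\|U\|_{L^1}\le3^{m+1}$. Set
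\[
w_1:=U^{1/2}/b_1,\qquad w_j:=1/b_j\quad(j\ge2),\qquad w:=w_1\cdots w_m=b_0U^{1/2-m},
\]
and
\[
\mathcal A(Q):=\av w_{2,Q}\av{w_1^{-1}}_{2,Q}\prod_{j\ge2}\av{w_j^{-1}}_{1,Q}.
\]
Multiplying \eqref{eq:twoweight} for the pairs $(Q,Q')$ and $(Q',Q)$ gives $\mathcal A(Q)\mathcal A(Q')\le C_0^2$. H\"older's inequality gives $\mathcal A(Q')\ge1$. Hence $\mathcal A(Q)\le C_0^2$ for all $Q$.

\emph{Step 3: self-improvement.} Divide each factor of $\mathcal A(Q)$ by the geometric mean over $Q$ of the corresponding weight. This leaves the product unchanged, and each quotient is at least $1$. So each quotient is at most $C_0^2$. It follows that $w$ and $w_1^{-1}$ satisfy the reverse H\"older inequality with some $\tau=\tau(C_0,d)>2$. Put
\[
s:=\max\Big\{\frac{\tau'}2,\ \frac{m-1/2}{m-1/\tau}\Big\}<1 .
\]
As $b_1=w_1^{-1}U^{1/2}$ and $b_0=wU^{m-1/2}$, H\"older's inequality gives
\[
\av{b_1}_{1,Q}\le2\av{w_1^{-1}}_{2,Q}\av U_{s,Q}^{1/2},\qquad\av{b_0}_{1/m,Q}\le2\av w_{2,Q}\av U_{s,Q}^{m-1/2}.
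\]
Therefore
\[
\Pi_Q(\mathbf u)^m=\av{b_0}_{1/m,Q}\prod_{j\ge1}\av{b_j}_{1,Q}\le4C_0^2\av U_{s,Q}^m .
\]
Since $M$ is bounded on $L^{1/s}$, we obtain
\[
\|M_{\mathbf r}(\mathbf g)\|_{L^1}\lesssim\|M(U^s)^{1/s}\|_{L^1}\lesssim\|U\|_{L^1}\lesssim1 .
\]
Thus $M_{\mathbf r}:Z_0\times\dots\times Z_m\to L^1$ is bounded.

\emph{Step 4: conclusion.} Lemma~\ref{lem:G} with $j=0$, applied to the $3^d$ grids, gives
\[
\int|g|\,\M(\vec f\,)^{1/m}\lesssim\|g\|_{Y'}\prod_j\|f_j\|_{X_j}^{1/m}.
\]
This holds first for weights, and then for all functions by monotonicity. Hence $\M$ is bounded.

If $|y|^m\le\prod_j|f_j|$, then $M_{(1,1)}(g,y)\le M_{\mathbf r}(g,|f_1|^{1/m},\dots,|f_m|^{1/m})$ by H\"older's inequality. So $M_{(1,1)}:Y'\times Y\to L^1$ is bounded. Lemma~\ref{lem:G} for this pair gives $\int|y|\,Mg\lesssim\|y\|_Y\|g\|_{Y'}$, which means that $M$ is bounded on $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
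Theorem~\ref{thm:bmo}(a) gives \ref{A1}$\Rightarrow$\ref{A2}. If $T$ is an $m$-linear Calder\'on--Zygmund operator and $\vec p\in(1,\infty)^m$, then $h=T(\vec f\,)$ satisfies \eqref{eq:hyp} with $\phi$ a multiple of a power \cite{CR,LeNa}. Hence \ref{A2}$\Rightarrow$\ref{A3}. Since $R$ is such an operator \cite{GT}, we have \ref{A3}$\Rightarrow$\ref{A4}. Finally, \ref{A4}$\Rightarrow$\ref{A1} is Theorem~\ref{thm:riesz}.
\end{proof}

\end{document}
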